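\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\epsilon}
\newcommand{\gm}{\gamma_\epsilon}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}
\title{Large Deviations with Rates and Importance Sampling for Slow-Fast Diffusions with Degenerate Slow Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fully coupled slow-fast diffusions with noise intensity $\eps$, scale separation $\delta$, and a periodic, uniformly elliptic fast component. For bounded Lipschitz coefficients we prove the sample path large deviations principle in all three regimes of interaction, in every dimension, and without any nondegeneracy of the slow noise. In the regime $\eps/\delta\to0$ this proves a conjecture of Dupuis and Spiliopoulos. We also bound the error in the Laplace principle for Lipschitz functionals of the path. When $\eps/\delta\to0$ the bound is $C(\delta^{1/2}+(\eps/\delta)^{2/3})$, and both terms are optimal. The proof yields one importance sampling scheme that is asymptotically optimal for all these functionals and needs neither a classical subsolution nor a regular solution of the cell problem.
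\end{abstract}
\maketitle

\textbf{Keywords}: large deviations, slow-fast motion, rate of convergence, homogenization, importance sampling.

\textbf{AMS}: 60F10, 60H10, 35B27, 65C05

\section{Introduction}

Let $Z$ be a standard $n$-dimensional Wiener process. We consider a slow motion $X^\eps\in\R^m$ and a fast motion $Y^\eps\in\R^k$ that start from $(x_0,y_0)$ and satisfy, on $[0,T]$,
\begin{equation}\label{sde}
\begin{aligned}
dX^\eps&=\Big[\frac\eps\delta b+c\Big](X^\eps,Y^\eps)\,ds+\sqrt\eps\,\sigma(X^\eps,Y^\eps)\,dZ,\\
dY^\eps&=\frac1\delta\Big[\frac\eps\delta f+g\Big](X^\eps,Y^\eps)\,ds+\frac{\sqrt\eps}\delta\,\tau(X^\eps,Y^\eps)\,dZ.
\end{aligned}
\end{equation}
The coefficients are periodic in the second variable, and $\delta=\delta(\eps)\to0$ as $\eps\to0$. Any correlation between the two noises is allowed. Our aim is to approximate and to simulate
\[
\theta(\eps)=\E\,e^{-h(X^\eps)/\eps},
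\]
where $h$ is a functional of the slow path. The answer depends on
\[
\lim_{\eps\to0}\frac\eps\delta=
\begin{cases}\infty&\text{Regime 1,}\\ \gamma\in(0,\infty)&\text{Regime 2,}\\ 0&\text{Regime 3.}\end{cases}
\]

Spiliopoulos \cite[Theorem 3.3]{Sp}, extending his work with Dupuis \cite{DS} on the case $Y^\eps=X^\eps/\delta$, proved a large deviations principle for \eqref{sde} when the coefficients are differentiable and both $\sigma\sigma^T$ and $\tau\tau^T$ are uniformly nondegenerate. In Regime 3 that theorem requires in addition that $m=k=1$, or that $g$ and $\tau$ do not depend on $x$. Both papers conjecture that the restrictions in Regime 3 are unnecessary. The importance sampling schemes of \cite{DSW,Sp} start from a classical subsolution of the limiting Hamilton--Jacobi--Bellman (HJB) equation. In Regimes 2 and 3 they also require a corrector with bounded second derivatives in all its arguments, although in Regime 3 correctors are in general only Lipschitz.

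We improve these results in three ways.
\begin{enumerate}
\item The large deviations principle holds in all regimes and dimensions for bounded Lipschitz coefficients, with no rank condition on $\sigma$ (Theorem \ref{main}). In particular, the conjecture is true.
\item For bounded Lipschitz $h$ we bound the distance from $-\eps\ln\theta(\eps)$ to its limit. In Regime 3 the bound is optimal along every sequence of parameters (Theorem \ref{sharp}).
\item One change of measure, independent of $h$, is asymptotically optimal under the same assumptions, with an explicit bound on the second moment (Section \ref{S:IS}).
\end{enumerate}

Freidlin and Sowers \cite{FS} treated the three regimes for $Y^\eps=X^\eps/\delta$ and coefficients independent of $x$. For Regime 2 see also \cite{Ve,FK} and Puhalskii \cite{Pu}. The last paper allows a noncompact fast variable, but assumes that $\sigma=0$ or that the joint diffusion matrix is nondegenerate. Bardi, Cesaroni and Ghilli \cite{BCG} studied fixed-time distributions in three regimes, for a fast motion that does not depend on the slow one. Budhiraja, Dupuis and Ganguly \cite{BDG} allowed degenerate slow noise and full coupling when the fast motion has finitely many states. These works give no rates. Rates are known for related HJB equations, that is, for terminal costs, and we compare with them in Section \ref{S:HJB}. We know of no earlier rate for path functionals of \eqref{sde}.

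There are two difficulties. If $\sigma$ degenerates, the local rate function can be infinite outside a set that moves with $x$. In Regime 3, optimal controls need not depend continuously on $x$. We handle the first by a stability estimate that lets the velocity move together with $x$, combined with an exact penalization. We avoid the second by freezing $x$ on short time intervals. Several tools come from earlier work: the variational representation of \cite{BD}, perturbed test functions \cite{Ev}, the minimax formula for first order effective Hamiltonians \cite{CIPP}, and mixtures of exponential tilts \cite{SB,BNW}. Lemma \ref{cut} is a version of Burago's curve cutting argument \cite{Bu}, whose use for homogenization rates is due to Tran and Yu \cite{TY} and, with a slow variable, to Han and Jang \cite{HJ}.

Section \ref{S:not} fixes notation and assumptions. Section \ref{S:LDP} states and proves the main theorem, and Section \ref{S:IS} treats importance sampling. Section \ref{S:HJB} relates the results to HJB equations, and Section \ref{S:ex} gives the example that proves optimality.

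\section{Notation and assumptions}\label{S:not}

Let $\Y=\R^k/\mathbb Z^k$, $a=\tau\tau^T$ and $\gm=\eps/\delta$. In Regime 3 we set $\gamma=0$. We write $A:A'=\sum A_{ij}A'_{ij}$, and $\|\cdot\|_\Lip$ is the supremum norm plus the Lipschitz constant. The space $\mathcal C=C([0,T];\R^m)$ carries the supremum norm.

\begin{condition}\label{c1}
The functions $b,c,f,g,\sigma,\tau$ are bounded and Lipschitz on $\R^m\times\Y$, and $a\ge\nu I$ for some $\nu>0$.
\end{condition}

Thus $\tau^+=\tau^Ta^{-1}$ is a bounded Lipschitz right inverse of $\tau$. Let $\cL^1_x=f(x,\cdot)\cdot\nabla_y+\frac12a(x,\cdot):\nabla_y^2$, and let $\mu_x(dy)=\rho_x(y)dy$ be its invariant probability measure.

\begin{condition}\label{c2}
In Regime 1, $\int b(x,y)\mu_x(dy)=0$ for all $x$.
\end{condition}

Both conditions are in force throughout. The constants $C$, and those implied by $O(\cdot)$, depend only on the dimensions, $T$, $\gamma$, the bounds in Condition \ref{c1}, and the parameters $K$ and $R$ once these are introduced.

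We use the following standard consequences of the Schauder, $L^q$ and Harnack estimates and of the Krein--Rutman theorem \cite{GT,BLP}. Let $\mathcal M$ be an operator of the same form as $\cL^1_x$, with Lipschitz coefficients. The constants below depend only on $k$, the ellipticity constant, and the Lipschitz norms of the coefficients and of $\Upsilon$.
\begin{enumerate}
\item[(E1)] Exactly one probability measure $\mu$ satisfies $\int\mathcal MF\,d\mu=0$ for all $F\in C^2(\Y)$. Its density lies between $1/C$ and $C$.
\item[(E2)] For Lipschitz $\Phi$, the equation $\mathcal M\psi=\int\Phi\,d\mu-\Phi$, $\psi(0)=0$, has a unique $C^2$ solution, and $\|\psi\|_{C^{2,1/2}}\le C\|\Phi\|_\Lip$.
\item[(E3)] For $\psi\in C^2(\Y)$, $\|\nabla\psi\|_\infty\le C\|\mathcal M\psi\|_\infty$ and $\|\nabla\psi\|_{H^1}\le C\|\mathcal M\psi\|_{L^2}$.
\item[(E4)] For Lipschitz $\Upsilon$, the operator $\mathcal M+\Upsilon$ has an eigenfunction $\varphi>0$ with $\|\ln\varphi\|_{C^2}\le C$.
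\end{enumerate}

For bounded Lipschitz $\Phi(x,y)$, let $\bar\Phi(x)=\int\Phi(x,\cdot)d\mu_x$, and let $\psi_\Phi(x,\cdot)$ be given by (E2) for $\cL^1_x$.

\begin{lemma}\label{param}
The functions $\bar\Phi$, $\psi_\Phi$ and $\nabla_y\psi_\Phi$ have Lipschitz norms at most $C\|\Phi\|_\Lip$. Moreover $\|\rho_x-\rho_{x'}\|_{L^2}\le C|x-x'|$.
\end{lemma}

\begin{proof}
Let $\|\Phi\|_\Lip=1$. By (E2),
\begin{equation}\label{shift}
\cL^1_{x'}\psi_\Phi(x,\cdot)=\bar\Phi(x)-\Phi(x',\cdot)+O(|x-x'|).
\end{equation}
Integration against $\mu_{x'}$ shows that $\bar\Phi$ is Lipschitz. Now apply (E3) to $\psi_\Phi(x,\cdot)-\psi_\Phi(x',\cdot)$. Finally, if $\Phi$ depends only on $y$, (E1) and (E3) give
\[
\Big|\int\Phi\,d(\mu_x-\mu_{x'})\Big|=\Big|\int(\cL^1_x-\cL^1_{x'})\psi_\Phi(x,\cdot)\,d\mu_{x'}\Big|\le C|x-x'|\,\|\Phi\|_{L^2}.\qedhere
\]
\end{proof}

In Regime 1 put $\chi=\psi_b$, so that $\cL^1_x\chi=-b$. The functions $\hat c=c+(\partial_y\chi)g$ and $\Sigma=\sigma+(\partial_y\chi)\tau$ are bounded and Lipschitz. In Regimes 2 and 3 put $B(x,y,z)=\gamma f+g+\tau z$ for $z\in\R^n$.

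\begin{definition}\label{rate}
Let $\cL^1_{z,x}=\cL^1_x$ and $\lambda_1(x,y,z)=\hat c+\Sigma z$. For $i=2,3$ let
\[
\cL^i_{z,x}=B(x,y,z)\cdot\nabla_y+\tfrac\gamma2a:\nabla_y^2,\qquad \lambda_i(x,y,z)=\gamma b+c+\sigma z.
\]
Let $\mathcal I^i_x$ be the set of probability measures $P(dz\,dy)$ on $\R^n\times\Y$ with $\int|z|^2dP<\infty$ and $\int\cL^i_{z,x}F\,dP=0$ for all $F\in C^2(\Y)$. Define
\[
L_i(x,\beta)=\inf\Big\{\tfrac12\int|z|^2dP:\ P\in\mathcal I^i_x,\ \int\lambda_i(x,y,z)\,dP=\beta\Big\}.
\]
Set $S^i(\phi)=\int_0^TL_i(\phi,\dot\phi)\,ds$ if $\phi$ is absolutely continuous and $\phi(0)=x_0$, and $S^i(\phi)=\infty$ otherwise.
\end{definition}

This is the action functional of \cite{Sp}; see Lemma 3.6 there and its proof. We drop the index $i$ when the regime is fixed.

A bound on $\int|z|^2dP$ gives tightness and uniform integrability of $z$. Hence the infimum defining $L$ is attained when finite, and the convex function $L(x,\cdot)$ is lower semicontinuous. Taking $z=0$ and an invariant measure of $\cL_{0,x}$, we find $\beta^0(x)$ with $L(x,\beta^0(x))=0$. Clearly
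\begin{equation}\label{growth}
|\beta|\le C\big(1+\sqrt{L(x,\beta)}\big).
\end{equation}
The convex conjugate of $L(x,\cdot)$ is
\begin{equation}\label{H}
H(x,p)=\sup_{P\in\mathcal I_x}\int\Big[p\cdot\lambda(x,y,z)-\tfrac12|z|^2\Big]dP,
\end{equation}
and $|H(x,p)|\le C(1+|p|^2)$. We call $\beta$ a \emph{slope at $(x,p)$} if $p\cdot\beta-L(x,\beta)=H(x,p)$, that is, if $\beta\in\partial_pH(x,p)$. Slopes exist at every $(x,p)$, and for $|p|\le R$ they satisfy $|\beta|+L(x,\beta)\le C$. We call $P$ \emph{optimal} if it attains \eqref{H}. If $\beta$ is a slope, every minimizer for $L(x,\beta)$ is optimal.

\section{Large deviations principle}\label{S:LDP}

For $0<\eps\le1/2$ and $0<\delta\le1$ define
\[
\omega_1=\sqrt{\eps\ln(1/\eps)}+\frac\delta\eps,\qquad
\omega_2=\sqrt{\eps\ln(1/\eps)}+\Big|\frac\eps\delta-\gamma\Big|,\qquad
\omega_3=\delta^{1/2}+\Big(\frac\eps\delta\Big)^{2/3}.
\]

\begin{theorem}\label{main}
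Assume Conditions \ref{c1} and \ref{c2}, and consider Regime $i\in\{1,2,3\}$.
\begin{enumerate}
\item The level sets of $S^i$ are compact in $\mathcal C$.
\item For every $K$ there is $C$ such that, for all $\eps,\delta,x_0,y_0$ and all $h:\mathcal C\to\R$ with $\|h\|_\Lip\le K$,
\begin{equation}\label{mainest}
\Big|-\eps\ln\E\,e^{-h(X^\eps)/\eps}-\inf_{\phi\in\mathcal C}\big[S^i(\phi)+h(\phi)\big]\Big|\le C\omega_i.
\end{equation}
\item The family $\{X^\eps\}$ satisfies the large deviations principle in $\mathcal C$ with action functional $S^i$.
\end{enumerate}
\end{theorem}

Part (3) follows from the first two, because for a rate function with compact level sets it suffices to verify the Laplace limit for bounded Lipschitz $h$ \cite[Section 1.2]{DE}. Since $C$ does not depend on $y_0$, the case $Y^\eps=X^\eps/\delta$ of \cite{DS} is included.

Write $V^\eps=-\eps\ln\theta(\eps)$, $V=\inf[S+h]$ and $\omega=\omega_i$. Both $V^\eps$ and $V$ lie in $[-K,K]$ (for $V$, see the proof of Lemma \ref{disc}), so we may assume that $\omega$ is small. Put
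\[
N=\Big\lceil\frac{T}{\sqrt{\delta+\eps\ln(1/\eps)}}\Big\rceil,\qquad\Delta=\frac TN,\qquad t_j=j\Delta,\qquad I_j=[t_j,t_{j+1}],
\]
and let $\varrho$ equal $\eps+1/\gm$, $|\gm-\gamma|$ and $\gm^{2/3}$ in Regimes 1, 2 and 3, respectively. Then
\begin{equation}\label{scales}
\delta+\eps\ln(1/\Delta)\le C\Delta^2,\qquad \sqrt\eps+N(\delta+\eps)\le C\Delta,\qquad\Delta+\varrho\le C\omega.
\end{equation}
In Regime 3 the last bound uses $\sqrt{\eps\ln(1/\eps)}\le C\eps^{2/7}=C(\gm^{2/3})^{3/7}(\delta^{1/2})^{4/7}$.

By the representation of Bou\'e and Dupuis \cite{BD},
\begin{equation}\label{rep}
V^\eps=\inf_u\E\Big[\tfrac12\int_0^T|u|^2ds+h(\bar X)\Big].
\end{equation}
Here $u$ is progressively measurable and square integrable, and $(\bar X,\bar Y)$ solves \eqref{sde} with $\sqrt\eps\,dZ$ replaced by $\sqrt\eps\,dZ+u\,ds$. Let
\begin{align*}
\cA&=(\gm b+c)\cdot\nabla_x+\tfrac\eps2\sigma\sigma^T:\nabla_x^2+\gm\,\sigma\tau^T:\nabla_x\nabla_y+\tfrac1\delta g\cdot\nabla_y+\tfrac\gm\delta\cL^1_x,\\
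\cT&=\sigma^T\nabla_x+\tfrac1\delta\tau^T\nabla_y.
\end{align*}
It\^o's formula then reads $dU(\bar X,\bar Y)=(\cA U+\cT U\cdot u)\,ds+\sqrt\eps\,\cT U\cdot dZ$.

\subsection{The cell problems}

Fix $(x,p)$. In Regimes 2 and 3, for $w\in C^2(\Y)$, set
\[
v_w=\sigma^Tp+\tau^T\nabla w,\qquad
\cH[w]=p\cdot(\gamma b+c)+(\gamma f+g)\cdot\nabla w+\tfrac\gamma2a:\nabla^2w+\tfrac12|v_w|^2,
\]
with coefficients evaluated at $(x,y)$. Adding $\int\cL_{z,x}w\,dP=0$ and completing the square gives
\begin{equation}\label{square}
\int\Big[p\cdot\lambda-\tfrac12|z|^2\Big]dP=\int\Big[\cH[w]-\tfrac12|z-v_w|^2\Big]dP,\qquad P\in\mathcal I_x.
\end{equation}

\begin{lemma}\label{cell}
Let $|p|\le R$.
\begin{enumerate}
\item In Regime 1, $H(x,p)=\bar\Phi(x)$ for $\Phi=p\cdot\hat c+\frac12|\Sigma^Tp|^2$. The only optimal measure is the law of $(v(y),y)$, where $v=\Sigma^T(x,\cdot)p$ and $y$ has law $\mu_x$.
\item In Regime 2, there is $w$ with $\|w\|_{C^2}\le C$ and $\cH[w]\equiv H(x,p)$. The only optimal measure is the law of $(v(y),y)$, where $v=v_w$ and $y$ has the invariant law of $\cL_{v(y),x}$.
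\item In Regime 3, for each $r\in(0,1]$ there is $w^r\in C^2(\Y)$ with $\|w^r\|_{C^1}\le C$ and $\cH[w^r]\le H(x,p)+r$. Every optimal measure is supported in $\{|z|\le C\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $\mathcal I_x$ consists of the square integrable measures with $y$-marginal $\mu_x$. Maximize pointwise in $z$.

(2) The function $\cH[w]$ is constant if and only if $e^{w/\gamma}$ is an eigenfunction of
\[
\tfrac{\gamma^2}2a:\nabla^2+\gamma(\gamma f+g+\tau\sigma^Tp)\cdot\nabla+p\cdot(\gamma b+c)+\tfrac12|\sigma^Tp|^2.
\]
So (E4) provides $w$. The remaining claims follow from \eqref{square} and (E1).

(3) Fix a probability measure $\mu$ on $\Y$. Minimize
\[
\int\Big[p\cdot c+g\cdot q+\tfrac12|\sigma^Tp+\tau^Tq|^2\Big]d\mu
\]
over $q$ in the closure of $\{\nabla w:w\in C^2(\Y)\}$ in $L^2(\mu)$. A minimizer $q$ exists because $a\ge\nu I$. With $v=\sigma^Tp+\tau^Tq$, the Euler equation says that $g+\tau v$ is orthogonal to that closure. Thus the law of $(v(y),y)$ under $\mu$ lies in $\mathcal I_x$. Orthogonality to $q$ itself shows that the minimum equals $\int[p\cdot(c+\sigma v)-\frac12|v|^2]d\mu$, which is at most $H(x,p)$.

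The map $(w,\mu)\mapsto\int\cH[w]d\mu$ is convex in $w$, affine in $\mu$ and continuous in each, and $\mu$ ranges over a compact convex set. By Sion's minimax theorem \cite{Si}, $\inf_w\max_y\cH[w]\le H(x,p)$. This gives $w^r$. We normalize $w^r(0)=0$, and its gradient is bounded because $a\ge\nu I$. If $P$ is optimal, \eqref{square} gives $\int|z-v_{w^r}|^2dP\le2r$. Since $|v_{w^r}|\le C$, letting $r\to0$ proves the last claim.
\end{proof}

The next estimate replaces continuity of $L$. It is essential that its constant does not depend on $p$.

\begin{lemma}\label{stab}
There is $C_0$ with the following property. If $\beta$ is a slope at $(x,p)$ for some $p\in\R^m$, and $\ell=L(x,\beta)$, then for every $x'$ there is $\beta'$ with
\[
|\beta'-\beta|\le C_0|x-x'|(1+\ell),\qquad L(x',\beta')\le\ell+C_0|x-x'|(1+\ell).
\]
Consequently $|H(x,p)-H(x',p)|\le C\min(|x-x'|,1)$ for $|p|\le R$.
\end{lemma}

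\begin{proof}
Put $r=|x-x'|$. If $r\ge1$, take $\beta'=\beta^0(x')$ and use \eqref{growth}. Let $0<r<1$, and let $P$ be a minimizer for $L(x,\beta)$. No constant in the following three constructions depends on $p$.

\emph{Regime 1.} With $v$ as in Lemma \ref{cell}, use at $x'$ the control $v\sqrt{\rho_x/\rho_{x'}}$. Its cost is exactly $\ell$. By Lemma \ref{param} and (E1), the maps $x\mapsto\int\hat c\,d\mu_x$ and $x\mapsto\Sigma(x,\cdot)\sqrt{\rho_x}\in L^2$ are Lipschitz. Hence its velocity satisfies $|\beta'-\beta|\le Cr(1+\sqrt\ell)$.

\emph{Regime 3.} Put $z'=z+\tau^+(x',y)[B(x,y,z)-B(x',y,z)]$. Then $B(x',y,z')=B(x,y,z)$, so the law of $(z',y)$ under $P$ lies in $\mathcal I_{x'}$. Both bounds follow from $|z'-z|\le Cr(1+|z|)$.

\emph{Regime 2.} Let $Y$ be a stationary solution of
\[
dY=B(x,Y,z)\,dt+\sqrt\gamma\,\tau(x,Y)\,dZ,\qquad z=v(Y).
\]
By Lemma \ref{cell}, $(z,Y)$ has law $P$ at each time. Put $\varsigma=|D|^2/r^2$, where $D(0)=0$ and
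\[
dD=-\frac{\kappa D}{1-\varsigma}\,dt+\sqrt\gamma\,[\tau(x',Y+D)-\tau(x,Y)]\,dZ.
\]
While $\varsigma<1$ the noise coefficient is $O(r)$. Hence the drift of $-\ln(1-\varsigma)$ is at most
\[
-\frac{2\kappa\varsigma}{(1-\varsigma)^2}+\frac{C}{1-\varsigma}+\frac{C\varsigma}{(1-\varsigma)^2}\le C-\frac{2(\kappa-C)\varsigma}{(1-\varsigma)^2}.
\]
Fix $\kappa=C+1$. Localization shows that $\varsigma$ never reaches $1$ and that $\E\int_0^t\varsigma(1-\varsigma)^{-2}ds\le Ct$.

The process $Y'=Y+D$ solves $dY'=B(x',Y',z')\,dt+\sqrt\gamma\,\tau(x',Y')\,dZ$ with
\[
z'=z+\tau^+(x',Y')\Big[B(x,Y,z)-B(x',Y',z)-\frac{\kappa D}{1-\varsigma}\Big].
\]
We have $|Y'-Y|<r$ and $t^{-1}\E\int_0^t|z'-z|^2ds\le Cr^2(1+\ell)$. The laws of $(z',Y')$, averaged over $[0,t]$, therefore have bounded second moments. By It\^o's formula, any limit point as $t\to\infty$ lies in $\mathcal I_{x'}$. By the Cauchy--Schwarz inequality, its cost is at most $\ell+Cr(1+\ell)$ and its velocity is within $Cr(1+\ell)$ of $\beta$.

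Finally, for $|p|\le R$ we have $H(x,p)=p\cdot\beta-\ell\le p\cdot\beta'-L(x',\beta')+Cr\le H(x',p)+Cr$. Symmetry and the bound on $H$ give the last assertion.
\end{proof}

In Regime 1, let $\psi^\delta_\Phi$ be the mollification of $\psi_\Phi$ in $x$ at scale $\delta$, with a smooth compactly supported kernel, and let $\chi^\delta=\psi_b^\delta$. This function is $C^2$. By Lemma \ref{param}, $\nabla_x\psi^\delta_\Phi$, $\nabla_x\nabla_y\psi^\delta_\Phi$ and $\delta\nabla^2_x\psi^\delta_\Phi$ are bounded, and $\nabla_y\psi^\delta_\Phi=\nabla_y\psi_\Phi+O(\delta)$. By \eqref{shift}, $\cL^1_x\psi^\delta_\Phi=\bar\Phi-\Phi+O(\delta)$. Since $\delta\le\delta\gm=\eps$, we obtain for $\|\Phi\|_\Lip\le C$
\begin{equation}\label{reg1}
\delta\cA\psi^\delta_\Phi=\gm(\bar\Phi-\Phi)+g\cdot\nabla_y\psi_\Phi+O(\eps),\qquad
\delta\cT\psi^\delta_\Phi=\tau^T\nabla_y\psi_\Phi+O(\delta).
\end{equation}

\begin{lemma}\label{test}
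For every $(x,p)$ there is $U=U_{x,p}\in C^2(\R^m\times\Y)$ such that, if $|p|\le R$, then at every point $(x',y)$
\[
|U-p\cdot x'|\le C\delta,\qquad|\cT U|\le C,\qquad
\cA U+\tfrac12|\cT U|^2\le H(x,p)+C\big(\min(|x'-x|,1)+\varrho\big).
\]
\end{lemma}

\begin{proof}
In Regime 1 take $U=p\cdot x'+\delta p\cdot\chi^\delta+\delta\psi^\delta_\Phi/\gm$, with $\Phi$ from Lemma \ref{cell}(1). By \eqref{reg1}, $\cA U=p\cdot\hat c+\bar\Phi-\Phi+O(\varrho)$ and $\cT U=\Sigma^Tp+O(\varrho)$. So $\cA U+\frac12|\cT U|^2=H(x',p)+O(\varrho)$, and Lemma \ref{stab} applies.

In Regime 2 take $U=p\cdot x'+\delta w(y)$, with $w$ from Lemma \ref{cell}(2). Then $\cA U+\frac12|\cT U|^2$ is $\cH[w]$ with $(x,\gamma)$ replaced by $(x',\gm)$.

In Regime 3 let $r=\gm^{2/3}$, and let $\xi$ be a standard normal vector in $\R^k$. Take $U=p\cdot x'+\delta w(y)$ with $w(y)=\E w^r(y+r\xi)$. Fix $y$, and put $q=\nabla w^r(y+r\xi)$ and $\varsigma^2=\E|q-\E q|^2$. Average the inequality $\cH[w^r](y+r\xi)\le H(x,p)+r$ over $\xi$. Moving the coefficients to the point $y$ costs $O(r)$, and the expression is quadratic in $q$. Therefore
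\[
\cH[w](y)+\tfrac\nu2\varsigma^2\le H(x,p)+Cr.
\]
Gaussian integration by parts gives $\nabla^2w(y)=r^{-1}\E[(q-\E q)\xi^T]$, so $|\nabla^2w(y)|\le C\varsigma/r$. Hence
\[
\cA U+\tfrac12|\cT U|^2\le H(x,p)+C\big(\min(|x'-x|,1)+r+\gm\big)+\frac{C\gm\varsigma}{r}-\frac\nu2\varsigma^2.
\]
The last two terms add up to at most $C\gm^2/r^2=Cr$.
\end{proof}

\subsection{A discrete variational problem}

For $R\ge1$, convex duality gives
\begin{equation}\label{LR}
L_R(x,\alpha):=\max_{|p|\le R}[p\cdot\alpha-H(x,p)]=\min_\beta[L(x,\beta)+R|\alpha-\beta|].
\end{equation}
If $p$ and $\beta$ attain these extrema, then $\beta$ is a slope at $(x,p)$. We have $0\le L_R\uparrow L$ as $R\to\infty$. The function $L_R$ is convex in $\alpha$ and, by Lemma \ref{stab}, Lipschitz in $(x,\alpha)$. Let $S_R$ be defined like $S$, with $L_R$ in place of $L$.

For $\mathbf x=(x_0,x_1,\dots,x_N)$, let $\pi_{\mathbf x}$ be the polygonal path through the points $(t_j,x_j)$, and set
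\[
J_R(\mathbf x)=\sum_{j<N}\Delta L_R\Big(x_j,\frac{x_{j+1}-x_j}\Delta\Big)+h(\pi_{\mathbf x}),\qquad V_\Delta=\min_{x_1,\dots,x_N}J_R.
\]
The minimum exists because $L_R(x,\alpha)\ge|\alpha|-C$. In the next lemma $N\ge1$ is arbitrary and $\Delta=T/N$.

\begin{lemma}\label{disc}
The level sets of $S$ are compact. Let $C_1=C_0(T+2K)$ and $R>R_0:=1+(K+C_1)e^{C_1}$. If $\mathbf x$ minimizes $J_R$, then $\beta_j=(x_{j+1}-x_j)/\Delta$ is a slope at $(x_j,p_j)$ for some $|p_j|\le R$, and
\[
V_\Delta=\sum_j\Delta L(x_j,\beta_j)+h(\pi_{\mathbf x}).
\]
Moreover $|V_\Delta-V|\le C\Delta$.
\end{lemma}

\begin{proof}
Suppose that $\phi_l\to\phi$ uniformly, with $\dot\phi_l$ bounded in $L^2$. Then $\dot\phi_l\to\dot\phi$ weakly. Since $L_{R'}$ is Lipschitz and convex in the velocity, $S_{R'}(\phi)\le\liminf S_{R'}(\phi_l)$ for every $R'$. Since $S=\sup_{R'}S_{R'}$, this and \eqref{growth} give compactness of the level sets.

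The sequence $x_{j+1}=x_j+\Delta\beta^0(x_j)$ shows that $|V_\Delta|\le K$. Let $\mathbf x$ be a minimizer, and let $\tilde\beta_j$ attain the minimum in \eqref{LR} for $L_R(x_j,\beta_j)$. Put $\ell_j=L(x_j,\tilde\beta_j)$ and $\mathsf d=\sum\Delta|\beta_j-\tilde\beta_j|$. Then
\[
V_\Delta=\sum\Delta\ell_j+R\mathsf d+h(\pi_{\mathbf x}),\qquad\text{so}\qquad\sum\Delta\ell_j\le2K.
\]
Define $x'_0=x_0$ and $x'_{j+1}=x'_j+\Delta\beta'_j$, where Lemma \ref{stab} produces $\beta'_j$ from $(x_j,\tilde\beta_j)$ and $x'_j$. Then
\[
|x'_{j+1}-x_{j+1}|\le\big(1+C_0\Delta(1+\ell_j)\big)|x'_j-x_j|+\Delta|\beta_j-\tilde\beta_j|,
\]
so $\max_j|x'_j-x_j|\le e^{C_1}\mathsf d$. Using $L_R\le L$ and the second bound of Lemma \ref{stab}, we get
\[
J_R(\mathbf x')\le V_\Delta-R\mathsf d+(C_1+K)e^{C_1}\mathsf d.
\]
Minimality forces $\mathsf d=0$. This proves the claims about $\beta_j$.

In particular $|\beta_j|\le C$. Since $L_{R'}\le L$ and $L_{R'}$ is Lipschitz in $x$,
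\begin{equation}\label{d1}
S_{R'}(\pi_{\mathbf x})+h(\pi_{\mathbf x})\le V_\Delta+C_{R'}\Delta\qquad\text{for every }R'\ge1.
\end{equation}
Conversely, let $\phi$ be absolutely continuous with $\phi(0)=x_0$. Taking $x_j=\phi(t_j)$ and using Jensen's inequality gives
\begin{equation}\label{d2}
V_\Delta\le S_R(\phi)+h(\phi)+C\sup_{|s-t|\le\Delta}|\phi(s)-\phi(t)|.
\end{equation}
Apply \eqref{d2} to the minimizing polygon for another mesh $\Delta'$, and use \eqref{d1} with $R'=R$. By symmetry, $|V_\Delta-V_{\Delta'}|\le C(\Delta+\Delta')$. So $V_\Delta$ has a limit $V_*$ as $\Delta\to0$, and $|V_\Delta-V_*|\le C\Delta$.

By \eqref{d2}, $V_*\le V$. The minimizing polygons are uniformly Lipschitz, so a subsequence converges uniformly to some $\phi$. By \eqref{d1} and the first paragraph, $S_{R'}(\phi)+h(\phi)\le V_*$ for all $R'$. Hence $V\le V_*$.
\end{proof}

From now on $R>R_0$ is fixed and $\Delta$ is as in \eqref{scales}.

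\subsection{The Laplace lower bound}\label{SS:low}

Write $(X,Y)$ for the solution of \eqref{sde}, and $\E_j$ for conditional expectation given the past up to time $t_j$. Let $\hat x_j$ be a point of $\Delta\mathbb Z^m$ nearest to $X(t_j)$, chosen by a fixed rule. Let $\mathcal P\subset\{|p|\le R\}$ be a $\Delta$-net of that ball with at most $C\Delta^{-m}$ points. For $t\in I_j$ define the martingales
\[
M_j^p(t)=\exp\Big\{\frac1{\sqrt\eps}\int_{t_j}^t\cT U_{\hat x_j,p}(X,Y)\cdot dZ-\frac1{2\eps}\int_{t_j}^t|\cT U_{\hat x_j,p}(X,Y)|^2ds\Big\}.
\]
Then set
\begin{equation}\label{mix}
M_j=\frac1{|\mathcal P|}\sum_{p\in\mathcal P}M_j^p(t_{j+1}),\qquad
\frac{d\bar\PP_R}{d\PP}=\prod_{j<N}M_j,\qquad
\Gamma^\eps=e^{-h(X)/\eps}\frac{d\PP}{d\bar\PP_R}.
\end{equation}
Since $\E_jM_j=1$, $\bar\PP_R$ is a probability measure. Its expectation $\bar\E_R$ satisfies $\bar\E_R\Gamma^\eps=\theta(\eps)$.

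\begin{proposition}\label{low}
For $q=1,2$ we have $\bar\E_R(\Gamma^\eps)^q\le\exp\{-q(V-C\omega)/\eps\}$. In particular $V^\eps\ge V-C\omega$.
\end{proposition}

\begin{proof}
Let $o_j=\sup_{s\in I_j}|X(s)-X(t_j)|$. By It\^o's formula, with $U=U_{\hat x_j,p}$,
\begin{equation}\label{ito}
\eps\ln M_j^p(t)=U(X(t),Y(t))-U(X(t_j),Y(t_j))-\int_{t_j}^t\Big[\cA U+\tfrac12|\cT U|^2\Big]ds.
\end{equation}

\emph{Step 1: oscillations.} Given $\Lambda\ge1$, let $p$ be plus or minus $2\sqrt m\Lambda$ times a coordinate vector. Lemma \ref{test}, applied with this radius, gives $\eps\ln M_j^p(t)\ge p\cdot(X(t)-X(t_j))-C_\Lambda\Delta$. By the maximal inequality, the conditional probability of $\{o_j\ge t\}$ is at most $2m\exp\{(C_\Lambda\Delta-2\Lambda t)/\eps\}$. Integrating,
\begin{equation}\label{osc}
\E_je^{\Lambda o_j/\eps}\le(2m+1)e^{C_\Lambda\Delta/\eps}.
\end{equation}

\emph{Step 2: a pathwise bound.} Put $\xi_j=X(t_{j+1})-X(t_j)$. For $p\in\mathcal P$, equation \eqref{ito}, Lemmas \ref{stab} and \ref{test}, and \eqref{scales} give
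\[
\eps\ln M_j^p(t_{j+1})\ge p\cdot\xi_j-\Delta H(X(t_j),p)-C\Delta(o_j+\omega).
\]
The function $H(x,\cdot)$ is $C$-Lipschitz on $\{|p|\le R\}$, and $\eps\ln|\mathcal P|\le C\Delta^2$. Keeping only the largest term of the average therefore gives
\[
\eps\ln M_j\ge\Delta L_R(X(t_j),\xi_j/\Delta)-C\Delta(o_j+\omega).
\]
The path $X$ is within $2\max_jo_j$ of its polygonal interpolation. For $A\ge1$ put $O_j=(o_j-A\Delta)^+$. Summing over $j$ and using $J_R\ge V_\Delta\ge V-C\Delta$, we obtain
\[
-\eps\ln\Gamma^\eps=h(X)+\eps\sum_j\ln M_j\ge V-CA\omega-C_2\sum_jO_j,
\]
where $C_2$ does not depend on $A$.

\emph{Step 3: integration.} By Step 2,
\[
\bar\E_R(\Gamma^\eps)^q\le e^{-q(V-CA\omega)/\eps}\,\E\prod_jM_je^{2C_2O_j/\eps}.
\]
Since $\cT U$ is bounded, $\E_jM_j^2\le e^{C\Delta/\eps}$. Split according to whether $o_j>A\Delta$, and use the Cauchy--Schwarz inequality and \eqref{osc}:
\[
\E_j\big[M_je^{2C_2O_j/\eps}\big]\le1+e^{C\Delta/\eps}\Big(e^{-A\Delta/\eps}\,\E_je^{(4C_2+1)o_j/\eps}\Big)^{1/2}\le1+\sqrt{2m+1},
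\]
provided that $A$ is a sufficiently large constant. The expectation of the product is thus at most $C^N$, and $\eps N\le C\omega$.
\end{proof}

\subsection{The Laplace upper bound}

In Regime 3 we must realize a slope by a single trajectory, with an error that stays bounded as time grows. We use the Hobby--Rice theorem \cite{HR}: given $d$ integrable functions on an interval, there are at most $d$ cuts such that the resulting pieces can be divided into two groups, each carrying exactly half of every integral.

\begin{lemma}\label{cut}
In Regime 3, let $\beta$ be a slope at $(x,p)$ with $|p|\le R$. For every $y_*\in\R^k$ and $t\ge m+4$ there are a Lipschitz path $\eta:[0,t]\to\R^k$ and a measurable control $z$ with $\eta(0)=y_*$, $\dot\eta=B(x,\eta,z)$, $|z|\le C$, and
\[
\Big|\int_0^t\lambda(x,\eta,z)\,ds-t\beta\Big|\le C,\qquad\tfrac12\int_0^t|z|^2ds\le tL(x,\beta)+C.
\]
\end{lemma}

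\begin{proof}
Put $l=t-m-3\ge1$. Let $(z,y)$ be distributed according to a minimizer $P$ for $L(x,\beta)$. By Lemma \ref{cell}(3), $|z|\le C$. Let $\xi$ be an independent standard normal vector, and put
\[
y'=y+\xi/l\in\Y,\qquad z'=z+\tau^+(x,y')[B(x,y,z)-B(x,y',z)].
\]
Then $|z'|\le C$, $\E|z'-z|\le C/l$ and $B(x,y',z')=B(x,y,z)$. Let $\mu$ be the law of $y'$, and let $v(y')=\E[z'\mid y']$. The vector field
\[
\mathsf B(y')=B(x,y',v(y'))=\E[B(x,y,z)\mid y']
\]
is a quotient of Gaussian convolutions, so it is smooth. Testing $P$ with $\E F(\cdot+\xi/l)$ gives $\int\mathsf B\cdot\nabla F\,d\mu=0$ for all smooth $F$. Hence the flow of $\mathsf B$ preserves $\mu$.

Let $\mathbf f(y)=(1,\lambda(x,y,v(y)),\frac12|v(y)|^2)\in\R^{m+2}$. By Jensen's inequality, $\int\mathbf f\,d\mu=(1,\beta',L')$ with $|\beta'-\beta|\le C/l$ and $L'\le L(x,\beta)+C/l$. Call a piece of a trajectory of the flow an \emph{arc}. Sample starting points independently from $\mu$. By the law of large numbers, for some $j$ there are $2^j$ arcs of duration $l$ along which the average integral of $\mathbf f$ is within $1$ of $l(1,\beta',L')$.

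Place the time intervals of a family of $N_0$ arcs end to end, and apply the Hobby--Rice theorem to $\mathbf f$. One of the two groups consists of at most $(N_0+m+2)/2$ arcs, and it carries half of the integral. After $j$ such steps, starting from our $2^j$ arcs, at most $m+3$ arcs remain. Their total duration is exactly $l$, and their total integral is within $1$ of $l(1,\beta',L')$. Add arcs of duration zero to have exactly $m+3$.

Starting from $y_*$, run through these arcs with the control $v$. Before each one, spend unit time on a straight segment to a nearest lift of its starting point, using the bounded control $\tau^+(\dot\eta-g)$. These segments change the integrals by at most $C$.
\end{proof}

\begin{proposition}\label{up}
We have $V^\eps\le V+C\omega$.
\end{proposition}

\begin{proof}
Take $x_j,\beta_j,p_j$ and $\pi=\pi_{\mathbf x}$ from Lemma \ref{disc}. Let $\bar x(s),\bar\beta(s),\bar L(s)$ equal $x_j,\beta_j,L(x_j,\beta_j)$ on $I_j$. Then $|\bar x-\pi|\le C\Delta$. For a given control put $e(t)=\E\sup_{s\le t}|\bar X(s)-\pi(s)|$. Write $\Xi\approx\Xi'$ for two processes if
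\[
\E\sup_{s\le t}|\Xi(s)-\Xi'(s)|\le C\int_0^te(s)\,ds+C\omega\qquad\text{for all }t\le T.
\]
By \eqref{scales} and Doob's inequality, terms of the forms $O(N\delta)$, $\sqrt\eps\int O(1)\,dZ$ and $\int O(|\bar X-\bar x|+\omega)\,ds$ are $\approx0$. We will construct a control with $e(T)<\infty$ and
\begin{equation}\label{goal}
\bar X\approx\pi,\qquad\tfrac12\E\int_0^T|u|^2ds\le\int_0^T\bar L\,ds+C(e(T)+\omega).
\end{equation}
Gronwall's lemma then gives $e(T)\le C\omega$. By \eqref{rep} and Lemma \ref{disc}, $V^\eps\le V_\Delta+C\omega\le V+C\omega$. In the integrals below, $j$ is the index with $s\in I_j$.

\emph{Regime 1.} Take $u=\Sigma^T(\bar X,\bar Y)p_j$, which is bounded. Let $\Phi_j=(\hat c+\Sigma\Sigma^Tp_j,\frac12|\Sigma^Tp_j|^2)$. By Lemma \ref{cell}, $\bar\Phi_j(x_j)=(\beta_j,L(x_j,\beta_j))$. Apply It\^o's formula and \eqref{reg1} to $\bar X+\delta\chi^\delta(\bar X,\bar Y)$, and on each $I_j$ to $\delta\psi^\delta_{\Phi_j}(\bar X,\bar Y)/\gm$. This gives, respectively,
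\[
\bar X-x_0\approx\int(\hat c+\Sigma u)\,ds,\qquad
\int\Phi_j(\bar X,\bar Y)\,ds\approx\int\bar\Phi_j(\bar X)\,ds\approx\int(\bar\beta,\bar L)\,ds.
\]
These relations imply \eqref{goal}.

\emph{Regime 2.} Let $v_j$ be the function in Lemma \ref{cell}(2) for $(x_j,p_j)$, and take $u=v_j(\bar Y)$. The function $\Phi_j(y)=(\lambda(x_j,y,v_j(y)),\frac12|v_j(y)|^2)$ has Lipschitz norm at most $C$. Its mean under the invariant law of $\mathcal M_j=\cL_{v_j(y),x_j}$ is $(\beta_j,L(x_j,\beta_j))$. Let $\psi_j$ be given by (E2) for $\mathcal M_j$ and $\Phi_j$. On $I_j$,
\[
\delta\,d\psi_j(\bar Y)=\big[\mathcal M_j\psi_j(\bar Y)+O(|\bar X-x_j|+\varrho)\big]ds+\sqrt\eps\,O(1)\,dZ.
\]
Thus $\int\Phi_j(\bar Y)\,ds\approx\int(\bar\beta,\bar L)\,ds$. Since $\bar X-x_0\approx\int\lambda(x_j,\bar Y,u)\,ds$, we get \eqref{goal}.

\emph{Regime 3.} Apply Lemma \ref{cut} successively for $j=0,\dots,N-1$ with $t=\Delta/\delta$, which is large, and rescale time by $\delta$. We get a continuous deterministic path $\eta$ and a deterministic control $z$ on $[0,T]$ such that $\eta(0)=y_0$, $\delta\dot\eta=B(\bar x,\eta,z)$, $|z|\le C$, and
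\begin{equation}\label{ref}
\sup_t\Big|x_0+\int_0^t\lambda(\bar x,\eta,z)\,ds-\pi(t)\Big|\le C\omega,\qquad
\tfrac12\int_0^T|z|^2ds\le\int_0^T\bar L\,ds+C\omega.
\end{equation}
We keep the fast motion close to $\eta$ by linear feedback. With $D=\bar Y-\eta\in\R^k$ and $\kappa=\gm^{-1/3}$, take
\[
u=z+\tau^+(\bar X,\bar Y)\big[B(\bar x,\eta,z)-B(\bar X,\bar Y,z)-\gm f(\bar X,\bar Y)-\kappa D\big].
\]
The controlled system has locally Lipschitz coefficients of linear growth, so it has a strong solution with finite moments. Moreover
\[
\delta\,dD=-\kappa D\,ds+\sqrt\eps\,d\mathsf M,\qquad\mathsf M=\int\tau(\bar X,\bar Y)\,dZ,\qquad D(0)=0.
\]
Solving this linear equation gives
\begin{equation}\label{OU}
\E D(s)=0,\qquad\E|D(s)|^2\le C\gm/\kappa=C\varrho^2,\qquad\delta\sup|D|\le2\sqrt\eps\sup|\mathsf M|.
\end{equation}

Put $d_*=\min(1,|\bar X-\pi|+|D|+\Delta)$ and $\Theta=d_*+\gm+\kappa^2|D|^2$. Since $\kappa^2\varrho^2=\varrho$, we have $\E\Theta(s)\le e(s)+C\omega$. Using $d_*\kappa|D|\le d_*+\kappa^2|D|^2$, we find
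\[
u=z-\kappa\tau^+(\pi,\eta)D+O(\Theta),\qquad|u-z|^2\le C\Theta.
\]
As $z$, $\pi$ and $\eta$ are deterministic and $\E D=0$, it follows that $\E|u|^2\le|z|^2+C\E\Theta$. With \eqref{ref}, this is the cost bound in \eqref{goal}.

Similarly, the drift of $\bar X$ equals $\lambda(\bar x,\eta,z)-\kappa GD+O(\Theta)$, where $G=(\sigma\tau^+)(\pi,\eta)$ is bounded and $|\dot G|\le C/\delta$. Integration by parts gives
\[
\kappa\int_0^tGD\,ds=\sqrt\eps\int_0^tG\,d\mathsf M-\delta G(t)D(t)+\delta\int_0^t\dot GD\,ds.
\]
By \eqref{OU}, each term on the right is $\approx0$. Together with \eqref{ref}, this gives $\bar X\approx\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is contained in Lemma \ref{disc}. Propositions \ref{low} and \ref{up} give part (2), and part (3) follows as explained after the statement.
\end{proof}

\section{Importance Sampling}\label{S:IS}

The second moment of an unbiased estimator of $\theta(\eps)$ is at least $\theta(\eps)^2$. The estimator is called asymptotically optimal if the ratio of the two is $e^{o(1/\eps)}$.

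By Girsanov's theorem, the measure $\bar\PP_R$ in \eqref{mix} can be sampled as follows. At time $t_j$, draw $p$ uniformly from $\mathcal P$. Run the controlled system on $I_j$ with the bounded feedback $u=\cT U_{\hat x_j,p}$, and divide the weight of the sample by $M_j$. This procedure does not involve $h$.

\begin{theorem}\label{IS}
Assume Conditions \ref{c1} and \ref{c2}, and consider Regime $i\in\{1,2,3\}$. Let $R>R_0$, with $R_0=R_0(K)$ from Lemma \ref{disc}, and let $\omega_i$ be small. For every $h$ with $\|h\|_\Lip\le K$, the estimator $\Gamma^\eps$ is unbiased and
\[
\bar\E_R(\Gamma^\eps)^2\le\theta(\eps)^2e^{C\omega_i/\eps}.
\]
In particular, it is asymptotically optimal.
\end{theorem}

\begin{proof}
Combine Proposition \ref{low} for $q=2$ with Proposition \ref{up}.
\end{proof}

Mixing over $R$ removes the dependence on $K$ and covers probabilities as well.

\begin{corollary}
Let $\bar\PP=\sum_{R=1}^\infty2^{-R}\bar\PP_R$. Then $e^{-h(X^\eps)/\eps}\,d\PP/d\bar\PP$ is asymptotically optimal for every bounded Lipschitz $h$. If $A\subset\mathcal C$ is Borel and $\inf_{\bar A}S=\inf_{A^\circ}S<\infty$, then $1_A(X^\eps)\,d\PP/d\bar\PP$ is an asymptotically optimal estimator of $\PP(X^\eps\in A)$.
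\end{corollary}

\begin{proof}
The second moment of $\Xi\,d\PP/d\bar\PP$ under $\bar\PP$ is $\E[\Xi^2d\PP/d\bar\PP]$, and $d\PP/d\bar\PP\le2^Rd\PP/d\bar\PP_R$. This proves the first claim.

For the second, note that $1_A\le e^{-h_l/\eps}$ with $h_l=l\min(\operatorname{dist}(\cdot,\bar A),1)$. By the first claim, the second moment decays at an exponential rate of at least $2\inf[S+h_l]$. Compactness of the level sets gives $\inf[S+h_l]\uparrow\inf_{\bar A}S$ as $l\to\infty$. By Theorem \ref{main}(3), $-\eps\ln\PP(X^\eps\in A)\to\inf_{\bar A}S$.
\end{proof}

These guarantees are on the logarithmic scale and do not imply bounded relative error. Each step under $\bar\PP_R$ uses $O(\Delta^{-m})$ test functions. When a good classical subsolution and a smooth corrector are available, the schemes of \cite{DSW,Sp} are simpler to run.

\section{Connection with homogenization of Hamilton--Jacobi--Bellman equations}\label{S:HJB}

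If $h$ depends only on the terminal point, then $V^\eps$ is the value at time zero of a control problem with HJB equation
\[
\partial_tG^\eps+\cA G^\eps-\tfrac12|\cT G^\eps|^2=0.
\]
The effective Hamiltonian is $-H(x,-p)$, and \eqref{mainest} is a homogenization rate that is uniform in the initial point. When $\sigma$ degenerates, the effective Hamiltonian need not be coercive.

The closest PDE results concern equations with a Hamiltonian in $(x,x/\delta)$, which correspond to $Y^\eps=X^\eps/\delta$. Simultaneous homogenization and vanishing viscosity was studied in \cite{HI}, and with rates in \cite{CCM}. For coercive convex first order equations, the rate is $O(\delta)$ without a slow variable \cite{TY} and $O(\delta^{1/2})$ with one \cite{HJ}. For $\eps=\delta$ and no slow variable, the rate is $O(\eps^{1/2})$ in general \cite{QSTY} and $O(\eps\ln(1/\eps))$ for mechanical Hamiltonians \cite{LTY}. In Regime 3, Liu, Wang and Zhang \cite{LWZ} obtain $O(\delta+\eps/\delta)$ for $C^2$ Tonelli Hamiltonians without a slow variable, and remark that their method extends to the multiscale case.

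In their settings several of these rates are better than \eqref{mainest}. They do not cover path functionals or the general system \eqref{sde}. The next section shows that in our setting the Regime 3 rate cannot be improved.

\section{Examples}\label{S:ex}

Let $T=1$, $m=k=2$ and $(x_0,y_0)=0$. With four independent Wiener processes, consider for $l=1,2$
\begin{equation}\label{ex}
dX_l=c_l(Y_l)\,ds+\sqrt\eps\,dW_l,\qquad dY_l=\frac1\delta g_l(Y_l)\,ds+\frac{\sqrt\eps}\delta\,dW'_l,
\end{equation}
where
\[
c_1(y)=\operatorname{dist}(y,\mathbb Z),\qquad g_1=0,\qquad c_2(y)=\cos2\pi y,\qquad g_2(y)=\sin2\pi y.
\]
Let $h=h_1+h_2$, where $h_1(\phi)$ is $\phi_1(1)$ truncated to $[-1,1]$, and $h_2(\phi)=\min(\|\phi_2\|_\infty,1)$. The slow noise in this example is nondegenerate.

\begin{theorem}\label{sharp}
Consider \eqref{ex} in Regime 3. There is $c_*>0$ such that $V^\eps-V\ge c_*\omega_3$ whenever $\omega_3$ is small enough.
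\end{theorem}

\begin{proof}
Let $P$ be the measure under which $y_1=0$, $y_2$ is uniform on $\{0,\frac12\}$, the control of $W_1$ is $-1$, and the other controls vanish. It lies in $\mathcal I_x$ for all $x$, and has velocity $(-1,0)$ and cost $\frac12$. The path $\phi(t)=(-t,0)$ therefore gives $V\le-\frac12$. By independence, $V^\eps=V_1^\eps+V_2^\eps$, where $V_l^\eps$ corresponds to $h_l$. We bound the two terms separately.

\emph{The cost of confining the fast motion.} Put $r=\gm^{2/3}\le1$ and $t_*=\eps/r$, so that $\eps t_*/\delta^2=r^2$. By Brownian scaling, conditionally on the past up to time $t$, the variable $\eps^{-1}\int_t^{t+t_*}c_1(Y_1)\,ds$ has the law of
\[
\zeta=\int_0^1\operatorname{dist}(y+W(s),r^{-1}\mathbb Z)\,ds
\]
for some $y$, where $W$ is a Wiener process. For $s\in[\frac12,1]$, the integrand is below $\alpha$ with probability at most $C\alpha$, uniformly in $y$ and $r$. Hence $\E e^{-\zeta}\le e^{-c'}$ for an absolute constant $c'>0$. By the Markov property,
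\[
\E e^{-h_1(X)/\eps}\le e^{-1/\eps}+\E e^{-X_1(1)/\eps}\le e^{-1/\eps}+\exp\Big\{\frac1{2\eps}-c'\Big\lfloor\frac r\eps\Big\rfloor\Big\}.
\]
Thus $V_1^\eps\ge-\frac12+c'\gm^{2/3}-C\eps$ when $\gm$ is small.

\emph{The cost of switching between equilibria.} Drop the index $2$ from $X,Y,c,g$, and let $u=(u_1,u_2)$ be any control for $(W_2,W_2')$ in \eqref{rep}. The drift of $\delta c(\bar Y)$ is $-2\pi g(g+u_2)+O(\gm)$. Taking expectations gives
\begin{equation}\label{gsq}
\E\int_0^1g(\bar Y)^2ds\le\E\int_0^1|u|^2ds+C(\delta+\gm).
\end{equation}
The process $\delta\sin(\bar X/\sqrt\delta)\,c(\bar Y)$ is bounded by $\delta$, and its drift is
\[
\sqrt\delta\cos(\bar X/\sqrt\delta)\,c\,(c+u_1)-2\pi\sin(\bar X/\sqrt\delta)\,g\,(g+u_2)+O(\gm).
\]
Since $c^2=1-g^2$ and $\cos t\ge1-2\min(|t|,1)$, this drift is at least
\[
\sqrt\delta-2\min(|\bar X|,1)-C\big(g^2+|u|^2+\delta+\gm\big).
\]
Integrate, take expectations and use \eqref{gsq}. We get
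\[
\sqrt\delta\le C\,\E\Big[h_2+\tfrac12\int_0^1|u|^2ds\Big]+C(\delta+\gm).
\]
By \eqref{rep}, $V_2^\eps\ge\sqrt\delta/C-(\delta+\gm)$.

Adding the two bounds proves the theorem, because $\eps+\delta+\gm=o(\omega_3)$ as $\omega_3\to0$.
\end{proof}

The second component has smooth coefficients, so the term $\delta^{1/2}$ persists for smooth data. The exponent $2/3$ comes from the corner of $c_1$, and we claim its optimality only in the Lipschitz class.

\section{Conclusions}

With a periodic and uniformly elliptic fast motion, bounded Lipschitz coefficients suffice for the large deviations principle, for a quantitative Laplace principle, and for asymptotically optimal importance sampling in all three regimes. The rate in Regime 3 is optimal. We do not claim that the term $\sqrt{\eps\ln(1/\eps)}$ in Regimes 1 and 2 is optimal. Degenerate fast noise and nonperiodic fast motions are not covered by the present argument.

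\end{document}
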